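# The de Rham decomposition theorem without completeness or finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the metric spaces $A$ such that, for every metric space $B$, the product $A\times B$ has a common refinement with each of its other product decompositions. We deduce that de Rham decompositions are unique for all geodesic spaces and all completely metrizable spaces. They exist and are unique for all locally compact metric spaces and all path-connected metric spaces of finite dimension. Ulam's question on square roots therefore has a positive answer in these last two classes. Uniqueness fails for length spaces and for connected subsets of $\mathbb R^4$. We also prove a dimension-free stability theorem for product decompositions, with the optimal exponent.

## 1. Introduction

Metric spaces are nonempty, and products carry the $\ell^2$-metric. An infinite product $\prod X_i$ of pointed spaces consists of the $(x_i)$ with $\sum d(x_i,o_i)^2<\infty$. A space is *irreducible* if it has more than one point and is not a product of two spaces with more than one point. A *line factor* is a factor isometric to $\mathbb R$. Dimension means covering dimension.

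Two decompositions $X=A\times B=C\times D$ are *compatible* if they come from one decomposition $X=W_{11}\times W_{12}\times W_{21}\times W_{22}$ by grouping:
$$A=W_{11}\times W_{12},\quad B=W_{21}\times W_{22},\quad C=W_{11}\times W_{21},\quad D=W_{12}\times W_{22}.$$
A *de Rham decomposition* is a decomposition
$$X=H\times\prod_{i\in I}X_i\times Z,\tag{1.1}$$
where $H$ is a real inner product space, the $X_i$ are irreducible and not isometric to $\mathbb R$, and $Z$ has no irreducible factor. Both $H$ and $Z$ may be points. It is *unique* if every other de Rham decomposition has the same fibers through every point, up to a bijection of the index sets.

### Known results

The Riemannian theorem is due to de Rham [dR] and Eschenburg–Heintze [EH]. Foertsch and Lytchak [FL] proved that a geodesic space of finite affine rank has a unique decomposition $\mathbb R^m\times X_1\times\dots\times X_n$ of this kind. Foertsch, Lytchak and Soultanis [FLS] constructed the Hilbert factor of a complete space.

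The strongest results so far are those of Lytchak [L]:

* Any two decompositions are compatible if $X$ is bounded, or complete without line factors [L, Theorem E].
* Complete spaces have a canonical decomposition. For proper spaces it has the form $\mathbb R^m\times\prod X_i$ [L, Theorem D].
* Ulam's implication $A^n\cong B^n\Rightarrow A\cong B$ holds for proper spaces and fails for complete ones [L, Theorems A, B].

Ishiki [I] proved cancellation and uniqueness of roots for $\ell^p$-products of compact spaces.

For general spaces, uniqueness and cancellation fail [F, H]. The results of [L] can be applied to the completion, but this does not settle the matter, because completion can create Hilbert factors and destroy irreducibility.

### New results

Our main theorem identifies the exact obstruction, with no hypothesis on the spaces. Fix $o\in A$ and put
$$\langle x,y\rangle=\tfrac12\big(d(o,x)^2+d(o,y)^2-d(x,y)^2\big).$$
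Let $T(A)$ be the set of $v\in A$ for which some bijection $\tau:A\to A$ satisfies $\langle\tau x,y\rangle=\langle x,y\rangle+\langle v,y\rangle$ for all $x,y$. One should think of $\tau$ as translation by $v$.

A *compression* is a nonconstant map $s:A\to T(A)$, with Lipschitz constant less than $1$, such that $\langle sx,y\rangle=\langle x,sy\rangle$ for all $x,y\in A$. Call $A$ *incompressible* if it has no compression.

**Theorem 1.** *For an arbitrary metric space $A$, the following are equivalent.*

1. *For every metric space $B$, the decomposition $X=A\times B$ is compatible with every decomposition $X=C\times D$.*
2. *$A$ is incompressible.*

In particular, incompressibility does not depend on $o$. As an example, a nonzero subgroup $A\subset\mathbb R$ is compressible exactly when $\lambda A\subset A$ for some $0<\lambda<1$. Thus $\mathbb Z+\pi\mathbb Z$ satisfies (1) and $\mathbb Z+\sqrt2\,\mathbb Z$ does not, although they have the same completion.

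**Theorem 2.** *Suppose that $A$ satisfies one of the following conditions:*

* *(a) it is bounded;*
* *(b) it is geodesic;*
* *(c) it has a nonempty open subset that is completely metrizable;*
* *(d) it is path-connected and finite-dimensional.*

*Then $A$ is incompressible if and only if it has no line factor.*

Cases (a) and (c), with Theorem 1, contain [L, Theorem E]. Here only one of the four factors is subject to a hypothesis, and conditions (c) and (d) are purely topological.

Call a space *locally complete* if every point has a neighborhood that is complete in the given metric.

**Theorem 3.**

1. *A de Rham decomposition in which $Z$ and all $X_i$ are incompressible is unique. In particular, a space satisfying one of (a)–(d) has at most one de Rham decomposition.*
2. *Every locally complete metric space has a unique de Rham decomposition, and $H$ is a Hilbert space.*
3. *Every locally compact metric space has a unique de Rham decomposition, of the form $\mathbb R^m\times\prod_{i\in I}X_i$.*
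4. *Every path-connected metric space of finite dimension has a unique de Rham decomposition, of the form $\mathbb R^m\times X_1\times\dots\times X_n$.*

Part (1) removes the rank hypothesis from the uniqueness theorem of [FL] without adding completeness. Part (4) shows that in finite dimension no geodesics are needed. Part (3) extends [L, Theorem D] from proper spaces to locally compact spaces, complete or not.

**Corollary 4.** *Let $B,C$ be arbitrary metric spaces and let $n\ge1$.*

1. *If $A$ is locally compact, or path-connected and finite-dimensional, then $A^n\cong B^n$ implies $A\cong B$.*
2. *If $A$ is path-connected and finite-dimensional, then $A\times B\cong A\times C$ implies $B\cong C$.*

The natural weakenings of (b) and (d) do not suffice.

**Theorem 5.** *There are non-isometric, irreducible, separable length spaces $A,B$ with $A\times A\cong B\times B$. There is also a connected subset of $\mathbb R^4$ with two different de Rham decompositions.*

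Finally, we prove a quantitative form of compatibility. To my knowledge it is new even for compact spaces. An *$\varepsilon$-isometry* is a map that changes distances by at most $\varepsilon$ and whose image meets every closed $\varepsilon$-ball.

**Theorem 6.** *There is a universal constant $K$ with the following property. Let $f:A_1\times A_2\to C_1\times C_2$ be an $\varepsilon$-isometry between spaces of diameter at most $\Delta$, where $0<\varepsilon\le\Delta$. Put $\eta=K\sqrt{\varepsilon\Delta}$. Then there are metric spaces $W_{ij}$ and $\eta$-isometries*
$$\alpha_i:A_i\to W_{i1}\times W_{i2},\qquad \gamma_j:C_j\to W_{1j}\times W_{2j}\qquad(i,j=1,2)$$
*such that $\alpha_1\times\alpha_2$ and $(\gamma_1\times\gamma_2)\circ f$, as maps into $\prod W_{ij}$, are at uniform distance at most $\eta$. The order $\sqrt{\varepsilon\Delta}$ is optimal, even for convex bodies in $\mathbb R^3$.*

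We use the linearization of [L, §3], which is based on Schoenberg's kernel [S]. The main new tool is Lemma 2.3: the failure of two decompositions to commute translates the space onto itself. Its proof involves no limits, which is why completeness can be dropped.

## 2. Splittings and translations

Let $(X,o)$ be a pointed metric space. Identify $x\in X$ with the function $\langle x,\cdot\rangle$ on $X$, and let $V=V(X)$ be the real span of these functions. For $f=\sum a_ix_i$ and $g=\sum b_jy_j$ put
$$\langle f,g\rangle=\sum_j b_jf(y_j)=\sum_i a_ig(x_i).$$
This is a well-defined symmetric bilinear form, in general indefinite. It is nondegenerate because $\langle f,x\rangle=f(x)$. We have $o=0$ and, for $x,y,z\in X$,
$$\langle x-y,x-y\rangle=d(x,y)^2,\qquad |\langle x-z,y-z\rangle|\le d(x,z)\,d(y,z).\tag{2.1}$$
The equality shows that the identification is injective. The inequality is the triangle inequality. If $X$ lies in an inner product space and $o=0$, then $V(X)$ is just the span of $X$.

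A map $s:X\to V$ with $\langle sx,y\rangle=\langle x,sy\rangle$ extends to a symmetric linear operator on $V$. Indeed, $\sum a_ix_i=0$ implies $\langle\sum a_isx_i,y\rangle=0$ for all $y\in X$.

For an operator $P$ write $\bar P=1-P$. A *splitting* is a symmetric idempotent $P$ on $V$ such that
$$Px+\bar Py\in X\qquad\text{for all }x,y\in X.\tag{2.2}$$
A splitting gives a decomposition $X=PX\times\bar PX$.

Conversely, let $X=A\times B$. We always identify factors with their fibers through $o$. Then $\langle(a,b),(a',b')\rangle=\langle a,a'\rangle+\langle b,b'\rangle$. Hence $(a,b)=a+b$ in $V$, the projection onto $A$ extends to a splitting $P$, and $V(X)=V(A)\oplus V(B)$ orthogonally. The image of $P$ is the span of $A$ and its kernel is $A^\perp$. So the fiber through $o$ determines $P$, and with it all fibers of both factors.

**Lemma 2.1** (cf. [L, §§2–3]). *Two decompositions are compatible if and only if their splittings $P,Q$ commute. In that case $PQ$ is a splitting and $PQX=PX\cap QX$.*

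*Proof.* Coordinate projections of a fourfold product commute. Conversely, if $PQ=QP$, then $PQ$ is a symmetric idempotent and
$$PQx+(1-PQ)y=P(Qx+\bar Qy)+\bar Py\in X.$$
Clearly $PQX=PX\cap QX$. The four splittings $PQ,P\bar Q,\bar PQ,\bar P\bar Q$ have pairwise products zero and sum $1$. By repeated use of (2.2), $X$ is the product of the four corresponding factors. ∎

In this language,
$$T(X)=\{v\in V:X+v=X\}.$$
This is an additive group contained in $X$. Let $E(X)$ be its real span, and let $L(X)=\{v:\mathbb Rv\subset T(X)\}$, a linear subspace. An inner product space $H$ has $L(H)=T(H)=H$.

**Lemma 2.2.**

1. *The form is positive definite on $E(X)$. With $|v|=\langle v,v\rangle^{1/2}$, we have $|\langle v,x-y\rangle|\le|v|\,d(x,y)$ for $v\in E(X)$ and $x,y\in X$.*
2. *$T(A\times B)=T(A)+T(B)$ and $L(A\times B)=L(A)+L(B)$.*
3. *$X$ has a line factor if and only if $L(X)\ne0$.*

*Proof.* (1) For $v\in T(X)$, apply (2.1) to the points $x,y+v,y$. This gives $\langle v,v\rangle\ge0$ and $\langle v,x-y\rangle^2\le\langle v,v\rangle d(x,y)^2$. By homogeneity both inequalities hold for rational combinations of elements of $T(X)$. By continuity in the coefficients they hold for real combinations. If $\langle v,v\rangle=0$, then $v\perp X$, so $v=0$.

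(2) We have $X+v=(A+Pv)+(B+\bar Pv)$. This equals $X$ exactly when $A+Pv=A$ and $B+\bar Pv=B$.

(3) A line factor gives $L(X)\neq0$ by (2). Conversely, let $v\in L(X)$ be a unit vector and put $Pf=\langle f,v\rangle v$. Then $Px+\bar Py=y+\langle x-y,v\rangle v\in X$, so $P$ is a splitting with $PX=\mathbb Rv$. ∎

**Lemma 2.3 (translation lemma).** *Let $P$ be the splitting of $X=A\times B$, and let $Q$ be any splitting of $X$. Then*
$$\bar PQ(A)\subset T(B),\qquad PQ(B)\subset T(A).$$

*Proof.* Let $a\in A$ and $b\in B$. By (2.2), $X$ contains both
$$Q(a+b)+\bar Qb=b+Qa\qquad\text{and}\qquad Qb+\bar Q(a+b)=b+a-Qa.$$
Applying $\bar P$ gives $b\pm\bar PQa\in B$. Since $b$ is arbitrary, $B+\bar PQa=B$. The second inclusion is symmetric. ∎

Vectors of the form $\bar PQa$ also occur in [L, §5], as quadratic directions of a convex functional.

## 3. Proof of Theorem 1

**(2) implies (1).** Suppose that the splitting $P$ of $A\times B$ does not commute with a splitting $Q$. Put $G=\bar PQP$, whose adjoint is $G^*=PQ\bar P$. If $G=0$, then $G^*=0$ and $QP=PQP=PQ$. So $Ga_0\ne0$ for some $a_0\in A$.

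By Lemma 2.3, $G(A)\subset T(B)\subset B$ and $G^*(B)\subset T(A)$. Thus the symmetric operator $S=G^*G$ maps $A$ into $T(A)$. It is nonconstant on $A$, since $So=0$ and $\langle Sa_0,a_0\rangle=d(o,Ga_0)^2>0$.

For $a,a'\in A$, the number $d(a,a')^2$ is the sum of the squared distances between their images under $PQ$, $P\bar Q$, $\bar PQ$ and $\bar P\bar Q$. On $A$ we have $\bar PQ=G$ and $\bar P\bar Q=-G$. Hence
$$2\,d(Ga,Ga')^2\le d(a,a')^2.$$
The same estimate holds for $G^*$ on $B$. So $S|_A$ is $\frac12$-Lipschitz and is a compression.

**(1) implies (2).** Let $s$ be a compression with Lipschitz constant $\lambda<1$, and let $S$ be its symmetric extension to $V(A)$. We have
$$|Sv|\le\lambda|v|\qquad(v\in E(A)).\tag{3.1}$$
This holds on $T(A)$ by assumption, and it extends to $E(A)$ as in Lemma 2.2(1).

Let $B\subset T(A)$ be the additive group generated by $s(A)$. Then $SB\subset B$, and the span of $B$ is $SV(A)$. Give this span the form
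$$(u,u')\mapsto\langle u,(1-S^2)u'\rangle,$$
which is positive definite by (3.1), and give $B$ the resulting metric. Since $B$ is a subgroup of an inner product space, $T(B)=B$.

Let $X=A\times B$. On $V(X)=V(A)\oplus SV(A)$ define
$$Q(a,u)=(Sr,r),\qquad\text{where } r=r(a,u)=Sa+(1-S^2)u.$$
Since $r(Sr,r)=r$, the operator $Q$ is idempotent. It is symmetric because
$$\langle Q(a,u),(a',u')\rangle=\langle Sr,a'\rangle+\langle r,(1-S^2)u'\rangle=\langle r(a,u),r(a',u')\rangle.$$

For $(a,u)\in X$ we have $r\in B$ and $Sr\in T(A)$. So $QX\subset T(X)$, and $Qx+\bar Qy=y+Qx-Qy\in X$ for $x,y\in X$. Thus $Q$ is a splitting. Finally, $\bar PQP(a,0)=(0,sa)$ is nonzero for some $a$. Hence $P$ and $Q$ do not commute. ∎

## 4. Proof of Theorem 2

Case (d) uses a special case of the theorems of Yamabe [Y] and Gleason–Palais [GP] on arcwise connected groups. We give a direct proof.

**Lemma 4.1.** *Let $G$ be a path-connected subgroup of a real inner product space. If all compact subsets of $G$ have dimension at most $N<\infty$, then $G$ is a linear subspace.*

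*Proof.* Let $v_1,\dots,v_n\in G$ be linearly independent. Choose a continuous linear map $\pi$ to $\mathbb R^n$ with $\pi v_i=e_i$. Choose continuous curves $\gamma_i:\mathbb R\to G$ with $\gamma_i(t+1)=\gamma_i(t)+v_i$. The map $F:\mathbb R^n\to G$, $F(t)=\sum\gamma_i(t_i)$, satisfies $|\pi F(t)-t|\le c$ for some constant $c$.

Thus $F$ sends opposite faces of $J=[-c-1,c+1]^n$ to disjoint compact sets. Suppose that $\dim F(J)<n$. By the theorem on partitions [En, §1.7], these $n$ pairs can be separated in $F(J)$ by $n$ closed sets with empty intersection. Their preimages separate the opposite faces of $J$ and have empty intersection, which is impossible [En, §1.8]. So $n\le N$.

We may therefore take the $v_i$ to be a basis of the span of $G$. By Brouwer's fixed point theorem, a continuous self-map of $\mathbb R^n$ at bounded distance from the identity is onto. Hence $\pi G=\mathbb R^n$, and $G$ equals its span. ∎

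If $v\in L(A)$ is a unit vector, then $x\mapsto\frac12\langle x,v\rangle v$ is a compression. This proves one direction of Theorem 2.

For the other, let $s$ be a compression, with linear extension $S$ and Lipschitz constant $\lambda<1$. Write $T=T(A)$ and $E=E(A)$, so that $T\ne0$. We must show that $L(A)\ne0$.

**Case (a).** A nonzero subgroup of an inner product space is unbounded. Since $T\subset A$, this case cannot occur.

**Case (b).** Let $0\ne v\in T$, and rescale the metric so that $|v|=1$. The function $h=\langle\cdot,v\rangle$ is $1$-Lipschitz. Put
$$\sigma(y,z)=d(y,z)^2-(h(y)-h(z))^2\ge0.$$
By (2.1), $\sigma(y+nv,z)=\sigma(y,z)$ for $n\in\mathbb Z$.

Fix $x\in A$ and $t\in[0,1]$. Let $m$ be the point at distance $t$ from $x$ on a geodesic from $x$ to $x+v$. Since $h$ increases by $1$ along this geodesic of length $1$, we have $h(m)-h(x)=t=d(x,m)$.

For $y\in A$ put $N=h(x)-h(y)+n$. Squaring the inequality $d(y-nv,m)\le d(y-nv,x)+t$ gives
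$$\sigma(y,m)\le\sigma(y,x)+2t\Big(\sqrt{\sigma(y,x)+N^2}-N\Big).$$
Letting $n\to\infty$ yields $\sigma(y,m)\le\sigma(y,x)$. Replacing $(x,m,v)$ by $(m,x,-v)$ gives the reverse inequality. On the other hand,
$$\sigma(y,m)-\sigma(y,x)=-2\langle y,m-x-tv\rangle+\text{const},$$
where the constant does not depend on $y$. Taking $y=o$ shows that the constant is zero. Hence $m=x+tv$.

So $A+tv\subset A$ for $t\in[0,1]$. The same holds for $-v$, and therefore $\mathbb Rv\subset T$.

**Case (c).** By Theorem 1 we are free to choose the base point. So assume that the open ball $U$ of radius $r$ about $o$ is completely metrizable.

If $a\in A$ and $Sa\ne0$, then $\langle S^2a,a\rangle=|Sa|^2>0$. Since $Sa\in A$, induction gives $S^ka\ne0$ for all $k$. Fix such an $a$ and put $u=Sa\in T$.

By (3.1), $M=S^2$ extends from $E$ to a self-adjoint operator on its Hilbert completion, with $0\le M\le\lambda^2$. Let $\mathcal K$ be the closure in this completion of the group
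$$\Lambda=\{M\varphi(M)u:\varphi\in\mathbb Z[t]\}\subset T.$$

We claim that $\mathcal K$ is a linear subspace. We use the classical device of rounding Bernstein polynomials, due to Kantorovich. For $c\in\mathbb R$ let
$$p_n(t)=\sum_{k=1}^n\Big\lfloor c\binom{n-1}{k-1}\Big\rfloor t^k(1-t)^{n-k}\in t\,\mathbb Z[t].$$
Without the rounding, the sum equals $ct$. Since $\binom nk\ge n$ for $0<k<n$, we have on $[0,\lambda^2]$
$$|ct-p_n(t)|\le\sum_{k=1}^nt^k(1-t)^{n-k}\le\frac1n+\lambda^{2n}.$$
By the spectral theorem, $p_n(M)\to cM$ in norm. Hence $c\Lambda\subset\mathcal K$ for every $c$, which proves the claim.

Let $Y$ be the closure of $\Lambda$ in $A$. The identity of $\Lambda$ extends to an isometric embedding $\iota:Y\to\mathcal K$. The set $\Omega=\iota(Y\cap U)$ is completely metrizable, hence a $G_\delta$. It is also dense in the open $r$-ball of $\mathcal K$. By Baire's theorem, $\Omega$ meets $\Omega+w$ whenever $w\in\mathcal K$ and $|w|<r$.

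Apply this to $w=cMu$ with $|c|$ small. We get $y,y'\in Y$ with $\iota y-\iota y'=w$. Choose $v_n,v_n'\in\Lambda$ converging in $A$ to $y,y'$. Then $v_n-v_n'\to w$ in $E$. By Lemma 2.2(1) and continuity of the metric,
$$\langle w,z\rangle=\lim\langle v_n-v_n',z\rangle=\langle y-y',z\rangle\qquad(z\in A).$$
Thus $w=y-y'$ in $V(A)$, and $cSMu=sy-sy'\in T$. This holds for all small $c$, and hence for all $c$ because $T$ is a group. So $0\ne SMu\in L(A)$.

**Case (d).** The path component of $0$ in $T$ is a subgroup. It contains $s(A)$, so it is nonzero. It lies in $A$, so Lemma 4.1 shows that it is a linear subspace. ∎

## 5. Proof of Theorem 3 and Corollary 4

### Uniqueness

Suppose that $Z$ and all $X_i$ in (1.1) are incompressible. Let $X=H'\times\prod_{j\in J}Y_j\times Z'$ be a second de Rham decomposition. By Theorem 1, the splitting $P_i$ of $X_i$ commutes with every splitting.

Take $x\in X_i\setminus\{o\}$. Some coordinate splitting $Q$ of the second decomposition has $Qx\ne0$. We have $X_i=(X_i\cap QX)\times(X_i\cap\bar QX)$, and the first factor contains $Qx$. By irreducibility $X_i\subset QX$, and by compatibility $X_i$ is a factor of $QX$.

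Now $QX\neq Z'$, because $Z'$ has no irreducible factor. Also $QX\ne H'$, because every factor $F$ of $H'$ satisfies $L(F)=F$, whereas $L(X_i)=0$. So $QX=Y_j$ for some $j$, and $X_i=Y_j$.

Suppose that some $Y_j$ does not arise in this way. Then $P_iY_j=0$ for all $i$. The splitting of $Z$ commutes with that of $Y_j$, so $Y_j$ is either a factor of $Z$ or orthogonal to $Z$. The first is excluded, so $Y_j\subset H\subset L(X)$. But the projection of $L(X)$ to $Y_j$ is $L(Y_j)=0$, a contradiction.

Thus the irreducible factors match. The common zero set of the $P_i$ in $X$ is $X_0=H\times Z=H'\times Z'$. Since $L(Z)=L(Z')=0$, we get $H=L(X_0)=H'$ and $Z=X_0\cap H^\perp=Z'$. Fibers through $o$ determine all fibers, so the decomposition is unique.

Each of the conditions (a)–(d) passes to factors, because fibers are closed $1$-Lipschitz retracts. In case (c), take the fiber through a point of the given open set. Theorem 2 now gives the rest of part (1). It remains to prove existence.

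### Finite-dimensional spaces

A product of $n$ nontrivial path-connected metric spaces contains a product of $n$ arcs, so it has dimension at least $n$. Take a decomposition of $X$ with the largest possible number of nontrivial factors. These factors are irreducible. Collecting the lines proves part (4).

The same count with geodesic segments applies to geodesic spaces of finite affine rank. Together with part (1), it recovers the theorem of [FL].

### Locally complete spaces

Call splittings $P,Q$ *orthogonal* if $PQ=0$. Then also $QP=0$, and $P+Q=1-\bar P\bar Q$ is a splitting.

**Lemma 5.1.** *Let $X$ be locally complete, and let $(P_i)_{i\in I}$ be pairwise orthogonal splittings. Then $X=\prod P_iX\times Z$, where $Z=\{z\in X:P_iz=0\text{ for all }i\}$.*

*Proof.* Let $z\in X$ and $(x_i)\in\prod P_iX$. Since $\sum d(o,P_iz)^2\le d(o,z)^2$, the sum $\sum d(x_i,P_iz)^2$ is finite. For finite $F\subset I$ put
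$$z_F=z+\sum_{i\in F}(x_i-P_iz)\in X.$$
The squared distance between $z_F$ and $z_{F'}$ is $\sum_{i\in F\triangle F'}d(x_i,P_iz)^2$. So this net is Cauchy.

We claim that it converges. Choose a complete closed ball about $z$. For a sufficiently large finite $F_0$, all points $z_{F\setminus F_0}$ lie in this ball, so they converge. For $F\supset F_0$, the point $z_F$ is obtained from $z_{F\setminus F_0}$ by setting the coordinates in $F_0$ equal to the $x_i$. This operation is continuous, which proves the claim.

Taking all $x_i=o$ defines a map $\zeta:X\to Z$, $\zeta z=\lim z_F$. Passing to the limit in the finite product formula gives
$$d(z,w)^2=\sum d(P_iz,P_iw)^2+d(\zeta z,\zeta w)^2.$$
So $z\mapsto((P_iz),\zeta z)$ is an isometric embedding. It is onto: for $z\in Z$ and arbitrary $(x_i)\in\prod P_iX$, it sends $\lim z_F$ to $((x_i),z)$. ∎

By Zorn's lemma, choose a maximal family of pairwise orthogonal splittings whose factors are irreducible. Apply Lemma 5.1. By maximality, $Z$ has no irreducible factor. The product of the line factors in the family is a Hilbert space. This proves part (2).

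### Locally compact spaces

Apply part (2). The factors $H$ and $Z$ are locally compact, so $H=\mathbb R^m$. Suppose that $Z$ is not a point. As in the proper case [L], we use the Boolean algebra of splittings.

All splittings of $Z$ commute, by Theorems 1 and 2. They form a Boolean algebra, ordered by $Q\le R$ when $QR=Q$. Fix $x\in Z\setminus\{o\}$. The function $\mu(Q)=d(o,Qx)^2$ is additive on orthogonal splittings.

*Claim. If $\mu(R)=\delta>0$, then some $Q\le R$ has $\delta/3\le\mu(Q)\le2\delta/3$.*

Suppose not. Take a maximal orthogonal family of nonzero $Q_k\le R$ with $\mu(Q_k)<\delta/3$. By induction, every finite sum of the $Q_k$ also has measure less than $\delta/3$. Lemma 5.1 gives $RZ=\prod Q_kZ\times W$, where the splitting of $W$ has measure at least $2\delta/3$.

So $W$ is not a point. As it is not irreducible, it is a product of two nontrivial factors. One of them has measure at most $\delta/2$, hence less than $\delta/3$. This contradicts maximality and proves the claim.

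By iterating the claim, we can replace $x$ by some $Rx\neq o$ so that the closed ball of radius $d(o,x)$ about $o$ is compact. Define $\mu$ using this new $x$. All points $Qx$ lie in the ball.

Given splittings $Q_1,\dots,Q_n$, apply the claim to each atom of positive measure in the finite algebra they generate. Let $Q_{n+1}$ be the sum of the resulting splittings. For $k\le n$,
$$d(Q_{n+1}x,Q_kx)^2=\mu(Q_{n+1}\bar Q_k)+\mu(\bar Q_{n+1}Q_k)\ge\tfrac13d(o,x)^2.$$
We obtain an infinite uniformly separated sequence in a compact ball, which is impossible. This proves part (3). ∎

### Proof of Corollary 4

(1) We match factors, as in [L]. The space $B$ is a factor of $A^n$, so it lies in the same class as $A$. Write $A=\mathbb R^m\times\prod_IA_i$ and $B=\mathbb R^{m'}\times\prod_JB_j$, with base points $a_i$ and $b_j$. Let $f:A^n\to B^n$ be an isometry.

By uniqueness, $m=m'$, and $f$ matches the remaining factors by a bijection $I\times\{1,\dots,n\}\to J\times\{1,\dots,n\}$. Regard the matched pairs as the edges of an $n$-regular bipartite multigraph on $I\sqcup J$. On the coordinate belonging to an edge $e$, the map $f$ acts by an isometry $f_e:A_{i(e)}\to B_{j(e)}$. Evaluating $f$ at the base point gives
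$$\sum_e d\big(f_e(a_{i(e)}),b_{j(e)}\big)^2<\infty.$$
By König's theorem, a regular bipartite multigraph of finite positive degree has a perfect matching, even if it is infinite. The maps $f_e$ along such a matching define an isometry $\prod A_i\to\prod B_j$.

(2) By Theorem 3(4), we may assume that $A$ is irreducible. Write $X=A\times B=A'\times C$ with $A'\cong A$.

If $A\not\cong\mathbb R$, the two decompositions are compatible. If $A\cap A'$ is nontrivial, then $A=A'$ and $B=C$. Otherwise $B=A'\times(B\cap C)$ and $C=A\times(B\cap C)$, so again $B\cong C$.

If $A\cong\mathbb R$, then $A=\mathbb Rv$ and $A'=\mathbb Rv'$ for unit vectors $v,v'\in L(X)$. We may assume that $w=v-v'\ne0$. The reflection $x\mapsto x-2\langle x,w\rangle w/|w|^2$ preserves $X$ and the form, and it exchanges $v$ and $v'$. So it maps $B=X\cap v^\perp$ isometrically onto $C$. ∎

Existence does not hold for all geodesic spaces. Consider the finitely supported sequences in $\prod_k[0,2^{-k}]$. By the uniqueness argument, each interval would occur among the $X_i$ of any de Rham decomposition. The space would then contain points of infinite support.

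## 6. Proof of Theorem 5

We use the identity behind Fournier's example [F]. If $A$ is a $\mathbb Q$-linear subspace of an inner product space, then
$$(x,y)\mapsto\Big(\frac{x+y}{\sqrt2},\frac{x-y}{\sqrt2}\Big)\tag{6.1}$$
is an isometry from $A\times A$ onto $\sqrt2A\times\sqrt2A$.

**The connected example.** Jones [J] constructed a discontinuous additive function whose graph $A\subset\mathbb R^2$ is connected. The factors of a nontrivial decomposition of $A$ would be nonzero connected subgroups of two orthogonal lines. This would force $A=\mathbb R^2$, which is not a graph. So $A$ is irreducible, and it is not isometric to $\mathbb R$ because it spans the plane. Now (6.1) gives two de Rham decompositions of $A\times A$ with different fibers.

**The length spaces.** Let $\mathcal H=L^2([0,1];\mathbb R)$. We construct $A\subset\mathcal H$ in three steps.

*Step 1: almost straight curves.* Let $(p_n)$ list the nonzero rational polynomials, each infinitely often. Define curves in $\mathcal H$ by
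$$\gamma_n(t)(\xi)=t\,p_n(\xi)\exp\big(3^{-n}(1+t)\xi\big),\qquad 0\le t\le1.$$
Different pairs $(n,t)$ give different exponents. Hence the vectors $\gamma_n(t)$ with $t>0$ are linearly independent over $\mathbb R$. Let $A_0$ be their rational span and $W$ their real span. The set $W$ is $\sigma$-compact.

Along the indices with $p_n=p$, the curves $\gamma_n$ converge in $C^1$ to $t\mapsto tp$. So for every $w\in\mathcal H$ and $\delta>0$, some $\gamma_n$ ends within $\delta$ of $w$ and has length less than $|w|+\delta$. In particular, $A_0$ is dense.

Every group $A$ with $A_0\subset A\subset\mathcal H$ is therefore a length space. Indeed, given $a\in A$, approximate $a$ and then the successive remainders in this way, with tolerances $\delta2^{-k}$, $k\ge1$. Concatenate translates of the chosen curves and add the endpoint $a$. The result is a path in $A$ from $0$ to $a$ of length at most $|a|+2\delta$.

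*Step 2: excluding operators.* Let $(R_\alpha)_{\alpha<\mathfrak c}$ list all bounded operators $R$ on $\mathcal H$ such that $R-q$ is noncompact for every $q\in\mathbb Q$. Here $\mathfrak c$ is the cardinality of the continuum. We choose vectors $u_\alpha$ recursively so that
$$u_\alpha\notin W_\alpha,\qquad (R_\alpha-q)u_\alpha\notin W_\alpha\quad(q\in\mathbb Q),\tag{6.2}$$
where $W_\alpha=W+\operatorname{span}_{\mathbb R}\{u_\beta,R_\beta u_\beta:\beta<\alpha\}$.

To see that this is possible, consider the countable family $\mathcal R=\{1\}\cup\{R_\alpha-q:q\in\mathbb Q\}$ of noncompact operators. Under each $R\in\mathcal R$, the preimage of a compact set is closed and has empty interior. So preimages of $\sigma$-compact sets are meager.

The set of $(x_1,\dots,x_k)\in\mathcal H^k$ for which $Rx_1,\dots,Rx_k$ are linearly dependent modulo $W$ is an $F_\sigma$, as one sees by normalizing the coefficients to the unit sphere. Its complement is dense, since the $x_i$ can be chosen successively outside meager sets. So this set is meager.

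Mycielski's theorem [K, Theorem 19.1] says that, given countably many meager relations on a perfect Polish space, there is a Cantor set whose tuples of distinct points avoid them all. It gives a set $\mathcal C$ of cardinality $\mathfrak c$ such that $(Rx)_{x\in\mathcal C}$ is independent modulo $W$ for each $R\in\mathcal R$.

Since $\dim(W_\alpha/W)\le|\alpha|+\aleph_0$, at most $|\alpha|+\aleph_0<\mathfrak c$ elements of $\mathcal C$ violate (6.2). So $u_\alpha$ exists.

Put $A=A_0+\operatorname{span}_{\mathbb Q}\{u_\alpha:\alpha<\mathfrak c\}$. This is the rational span of an $\mathbb R$-independent set, so it contains no nonzero real subspace.

Moreover, $R_\alpha u_\alpha\notin A$. Suppose that $R_\alpha u_\alpha=a_0+\sum q_\beta u_\beta$ with $a_0\in A_0$. If some $\beta>\alpha$ occurs, the largest one violates the first condition in (6.2). Otherwise the second condition fails for $\alpha$. We conclude:

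> Every bounded operator $R$ with $RA\subset A$ is a rational scalar plus a compact operator.

*Step 3: conclusion.* A splitting of $A$ extends to an orthogonal projection $P$ of $\mathcal H$ with $PA\subset A$. If $P-q$ is compact, then $q^2=q$. So $P$ or $\bar P$ has finite rank. The corresponding factor of $A$ is a path-connected subgroup of a finite-dimensional space. By Lemma 4.1 it is a real subspace, hence zero. Thus $A$ is irreducible, and so is $B=\sqrt2A$.

An isometry $A\to B$ can be translated so that it fixes $0$. It then extends to an orthogonal operator $U$ of $\mathcal H$. The operator $R=U/\sqrt2$ preserves $A$ and satisfies $R^*R=\frac12$. So $R-q$ is compact for a rational $q$ with $q^2=\frac12$, which is absurd. Hence $A\not\cong B$, while $A^2\cong B^2$ by (6.1). ∎

## 7. Proof of Theorem 6

Rescale so that $\Delta=1$. All implied constants below are universal.

Put $X=A_1\times A_2$ and $X'=C_1\times C_2$, with base points $o$ and $f(o)$. Let $P_1,P_2$ and $Q_1,Q_2$ be their coordinate splittings. Choose $g:X'\to X$ with $d(fgx',x')\le\varepsilon$. Then $g$ is an $O(\varepsilon)$-isometry. For $x,y\in X$ define
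$$q_jx=g(Q_jfx),\qquad m(x,y)=g(Q_1fx+Q_2fy).$$

For $u,u'\in V(X)$, write $u\approx u'$ if $\sup_{z\in X}|\langle u-u',z\rangle|=O(\varepsilon)$. The $P_i$ preserve this relation, because they are symmetric and map $X$ into $X$. For points, write $x\sim y$ if $d(x,y)=O(\sqrt\varepsilon)$. Since $d(x,y)^2=\langle x-y,x\rangle-\langle x-y,y\rangle$, the relation $x\approx y$ implies $x\sim y$.

The map $f$ changes $\langle\cdot,\cdot\rangle$ by $O(\varepsilon)$. Therefore
$$\langle q_jx,z\rangle=\langle Q_jfx,fz\rangle+O(\varepsilon)=\langle x,q_jz\rangle+O(\varepsilon),$$
and $\langle m(x,y),z\rangle=\langle Q_1fx+Q_2fy,fz\rangle+O(\varepsilon)$. It follows that, for $a\in A_1$ and $b\in A_2$,
$$m(x,y)\approx q_1x+q_2y,\qquad x\approx q_1x+q_2x,\qquad q_j(a+b)\approx q_ja+q_jb.\tag{7.1}$$

**An approximate translation lemma.** Fix $a\in A_1$ and put $v=P_2q_1a$. By (7.1), the map $\tau:A_2\to A_2$ given by $\tau b=P_2m(a+b,b)$ satisfies $\tau b\approx b+v$. Thus, for each $z\in X$,
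$$\langle\tau b,z\rangle-\langle b,z\rangle=\langle v,z\rangle+O(\varepsilon)\qquad(b\in A_2).$$
The function $\langle\cdot,z\rangle$ is bounded on $A_2$. Choosing $b$ to nearly maximize it, and then to nearly minimize it, gives $|\langle v,z\rangle|=O(\varepsilon)$. So $v\approx0$.

By symmetry, $P_iq_jP_kx\approx0$ for both $j$ whenever $k\ne i$. Put $w_{ij}=P_iq_j:X\to X$. The last relation in (7.1) now gives
$$w_{ij}P_ix\sim w_{ij}x.\tag{7.2}$$
Directly from the definitions,
$$w_{ij}m(x_1,x_2)\sim w_{ij}x_j,\qquad w_{ij}q_jx\sim w_{ij}x.\tag{7.3}$$

**The refinement.** Let $W_{ij}=w_{ij}(X)$, with the induced metric, and let $\Phi=(w_{ij}):X\to\prod W_{ij}$. Then
$$d(\Phi x,\Phi y)^2=\sum_jd(q_jx,q_jy)^2=d(x,y)^2+O(\varepsilon).$$
Given four points $x_{ij}\in X$, put $y_i=m(x_{i1},x_{i2})$ and $x=P_1y_1+P_2y_2$. By (7.2) and (7.3),
$$w_{ij}x\sim w_{ij}P_iy_i\sim w_{ij}y_i\sim w_{ij}x_{ij}.$$
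So $\Phi$ is an $O(\sqrt\varepsilon)$-isometry.

Define $\alpha_i(a)=(w_{i1}a,w_{i2}a)$ and $\gamma_j(c)=(w_{1j}gc,w_{2j}gc)$. Then
$$(\alpha_1\times\alpha_2)(x)=(w_{ij}P_ix)\sim\Phi x,\qquad(\gamma_1\times\gamma_2)(fx)=(w_{ij}q_jx)\sim\Phi x.$$
Each map $w_{ij}g$ increases distances by at most $O(\varepsilon)$. Hence also $(\gamma_1\times\gamma_2)(x')\sim\Phi(gx')$ for all $x'\in X'$.

Both product maps are therefore $O(\sqrt\varepsilon)$-isometries. Restricting to fibers and projecting to factors shows the same for each $\alpha_i$ and $\gamma_j$.

**Optimality.** Let $A_1=C_1=[0,1]$, and let $A_2=C_2\subset\mathbb C$ be the closed disc of radius $\rho\le\frac12$ about $0$. We may take $\Delta=2$. The bijection $f(t,z)=(t,e^{\pi it}z)$ changes the squared distance between $(t,z)$ and $(t',z')$ by at most $2\pi\rho^2|t-t'|$. Both distances are at least $|t-t'|$. So $f$ is an $\varepsilon$-isometry with $\varepsilon=\pi\rho^2$.

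Suppose that the conclusion holds with error $\eta$.

* Evaluating at $(0,\pm\rho)$ shows that the $W_{12}$-coordinates of $\gamma_2(\pm\rho)$ are both within $\eta$ of that of $\alpha_1(0)$.
* Evaluating at $(0,\rho)$ and $(1,\rho)$ shows that the $W_{22}$-coordinates of $\gamma_2(\pm\rho)$ are both within $\eta$ of that of $\alpha_2(\rho)$.

Hence $2\rho-\eta\le d(\gamma_2(\rho),\gamma_2(-\rho))\le4\eta$. This gives $\eta\ge\frac25\sqrt{\varepsilon/\pi}$. ∎
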